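\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[]{Newforms with quadratic coefficients are sparse at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $d$, the proportion of weight $2$ newforms for $\Gamma_0(N)$ whose coefficient field has degree at most $d$ is expected to tend to $0$ as $N$ grows. By work of Serre from 1997, this holds if $N$ stays coprime to a fixed prime. For unrestricted $N$ it was known only for $d=1$, the difficult levels being those divisible by all small primes. We prove it for $d=2$: for every $N$ the proportion is $\ll \exp(-c(\log N)^{1/4}/\log\log N)$. Consequently, elliptic curves and abelian surfaces make up a vanishing proportion of the Jacobian of a Shimura curve $X_0^D(M)$ of large genus, uniformly in $D$ and $M$. The case $d\ge 3$ remains open.
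\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A\ll B$ and $A=O(B)$ both mean that $|A|$ is at most a constant multiple of $B$, and $A\asymp B$ means $A\ll B\ll A$. Unless a subscript says otherwise, all constants are absolute and effective.

Let $\Fcal(N)$ be the set of normalized newforms of weight $2$ for $\Gamma_0(N)$ and put $s(N)=\#\Fcal(N)$. For large $N$ one has $s(N)\asymp\phi(N)$, where $\phi$ is Euler's function. The Fourier coefficients $a_n(f)$ of a form $f\in\Fcal(N)$ are algebraic integers, and they generate a totally real number field. Its degree is the dimension of the $\Q$-simple factor of $J_0(N)$ attached to $f$, see \cite{Ribet}. Let $s_d(N)$ be the number of $f\in\Fcal(N)$ for which this degree is at most $d$. One expects that for each fixed $d$
\begin{equation}\label{EqnDensity}
\lim_{N\to\infty}\frac{s_d(N)}{s(N)}=0\quad\mbox{ (conjectural).}
\end{equation}
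In fact, a conjecture of Serre predicts a power saving; see \cite{Serre} and the introduction of \cite{SarnakZubrilina}.

For $d=1$ one is counting isogeny classes of elliptic curves of conductor $N$, and Brumer and Silverman \cite{BrumerSilverman} proved $s_1(N)\ll_\epsilon N^{1/2+\epsilon}$ by Diophantine methods. For general $d$, if $N$ is required to be coprime to a fixed prime $p$, then \eqref{EqnDensity} follows from Serre's equidistribution theorem for the eigenvalues of $T_p$ \cite{Serre}. This was made quantitative by Royer \cite{Royer} and by Murty and Sinha \cite{MurtySinha}. Using several primes at once, Bettin, Perret-Gentil and Radziwi{\l}{\l} \cite{BPR} found newforms of degree $\gg \log\log N/\log(2p_N)$, where $p_N$ is the least prime not dividing $N$. For prime $N$, Sarnak and Zubrilina \cite{SarnakZubrilina} obtained
\begin{equation}\label{EqnSZ}
s_d(N)\ll_{d,\beta} s(N)\exp\left(-(\log N)^\beta\right)\quad\mbox{ for every }\beta<\frac{2}{d+2}.
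\end{equation}
They also discuss composite levels, but their argument requires primes below $(\log N)^\beta$ that do not divide $N$.

Serre asked whether his coprimality hypothesis can be dropped. Binder \cite{Binder} showed that it can if one counts all eigenforms in $S_2(\Gamma_0(N))$, old and new. For newforms he obtained a partial result, and he pointed out in Section 10 of \cite{Binder} that his method does not reach levels exactly divisible by every small prime. The basic example is the product $N$ of all primes up to a bound, where $p_N\sim\log N$. Here the usual strategy of counting the possible values of $a_p(f)$ and bounding the multiplicity of each one already fails for $d=2$. Indeed, the multiplicity bound of \cite{MurtySinha} only saves a factor of order $\log N/\log p$, while the single field $\Q(\sqrt5)$ offers $\gg p\gg\log N$ possible values.

We prove \eqref{EqnDensity} for $d=2$ with no condition on the level. For $N\ge16$ we write
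$$
T=\frac{\log N}{\log\log N}.
$$

\begin{theorem}[Main result]\label{ThmMain}
There is a constant $c>0$ with the following property. Let $N\ge16$, let $L\ge2$, and let $P$ be the number of primes in $(L,2L]$ that do not divide $N$. Assume that $PL\ge T$. Then the number of $f\in\Fcal(N)$ for which the coefficients $a_p(f)$ at the primes $p\in(L,2L]$ generate a field of degree at most $2$ is
$$
\ll \phi(N)\,L\,\exp\left(-c\left(\frac{PT^3}{L^3}\right)^{1/4}\right).
$$
\end{theorem}

One can always take $L=2\log N$, and this gives the announced bound.

\begin{corollary}\label{Coro1}
There is a constant $c>0$ such that for all $N\ge16$ we have
$$
s_2(N)\ll\phi(N)\exp\left(-\frac{c(\log N)^{1/4}}{\log\log N}\right).
$$
In particular, \eqref{EqnDensity} holds for $d=2$. The same bound holds for the number of $f\in\Fcal(N)$ such that the coefficients $a_n(f)$ with $n\le4\log N$ generate a field of degree at most $2$.
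\end{corollary}

The range $n\le 4\log N$ is optimal up to the constant: if $N$ is the product of all primes up to a bound, then $a_n(f)=\pm1$ for all $f\in\Fcal(N)$ and all $n<p_N$. For levels with few prime factors a smaller $L$ is available, and we get a slightly sharper form of the case $d=2$ of \eqref{EqnSZ}.

\begin{corollary}\label{Coro2}
There is a constant $c>0$ such that for all $N\ge16$ with at most $(\log N)^{1/2}/\log\log N$ distinct prime factors we have
$$
s_2(N)\ll\phi(N)\exp\left(-\frac{c(\log N)^{1/2}}{\log\log N}\right).
$$
\end{corollary}

Since Corollary \ref{Coro1} concerns newforms, it applies to the Shimura curves $X_0^D(M)$ of discriminant $D$ and level $M$, uniformly in both parameters. For $D=1$ the qualitative form of the next statement is contained in \cite{Binder}.

\begin{corollary}\label{Coro3}
There is a constant $c>0$ with the following property. Let $g$ be the genus of $X_0^D(M)$ and assume $N=DM\ge16$. In the decomposition of its Jacobian up to isogeny over $\Q$, the simple factors of dimension at most $2$, counted with multiplicity, have total dimension
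$$
\ll g\exp\left(-\frac{c(\log N)^{1/4}}{\log\log N}\right).
$$
\end{corollary}

As in \cite{BPR} and \cite{SarnakZubrilina}, we fix the field first and use many primes simultaneously. However, we do not bound the multiplicity of individual eigenvalues. For each quadratic field we construct a function of $a_p(f)$ that changes sign under Galois conjugation but has positive mean for the Plancherel measure. It oscillates slowly enough for the trace formula to control its high moments, even when $p$ is as large as $\log N$. The construction uses the fact that a trace from a quadratic field has only two terms. It does not prove \eqref{EqnDensity} for any $d\ge3$, and it does not give a power saving for $d=2$.

\section{Proof of the main result}

We first collect what is needed from the trace formula, then construct the test functions, and finally estimate their moments. We write $\omega(n)$, $\sigma_0(n)$ and $\sigma_1(n)$ for the number of prime divisors, the number of divisors and the sum of the divisors of $n$. Put $\psi(n)=n\prod_{p|n}(1+1/p)$, and let $\delta(n)$ be $1$ if $n$ is a square and $0$ otherwise.

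The first lemma is standard, see \cite{Serre, MurtySinha}. We give the proof because we need a polynomial dependence on $n$, for the new space and at all levels.

\begin{lemma}\label{LemmaTrace}
For large $N$ we have $s(N)\asymp\phi(N)$, and for all $n\ge1$ coprime to $N$
$$
\frac{1}{s(N)}\sum_{f\in\Fcal(N)}a_n(f)=\delta(n)+O\left(n^3N^{-1/3}\right).
$$
\end{lemma}

\begin{proof}
Let $M|N$. The Eichler--Selberg formula (Theorem 2.2 of \cite{SchoofVlugt}) gives
$$
\Tr\left(T_n\,|\,S_2(\Gamma_0(M))\right)=\frac{\delta(n)\psi(M)}{12}-\frac{A_{\rm ell}}{2}-\frac{A_{\rm hyp}}{2}+\sigma_1(n)
$$
where
$$
A_{\rm ell}=\sum_{t^2<4n}\sum_m h_w\left(\frac{t^2-4n}{m^2}\right)\frac{\psi(M)}{\psi(M/M_m)}\rho(t,m),
\qquad
A_{\rm hyp}=\sum_{a|n}\min\{a,n/a\}\sum_{b}\phi(\gcd(b,M/b)).
$$
Here $m$ runs over the positive integers for which $(t^2-4n)/m^2$ is a discriminant, $h_w$ is the class number divided by half the number of units, and $M_m=\gcd(M,m)$. The number $\rho(t,m)$ counts the classes $x$ modulo $M$ with $x^2-tx+n\equiv0\bmod MM_m$. Finally, $b$ runs over the divisors of $M$ for which $\gcd(b,M/b)$ divides $n/a-a$.

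By \cite{Huxley}, the polynomial $x^2-tx+n$ has at most $2^{\omega(M)}|t^2-4n|^{1/2}$ roots modulo $M$, so $\rho(t,m)\le2\sigma_0(M)n^{1/2}$. We also have $\psi(M)/\psi(M/M_m)\le\psi(M_m)\le m^2$ and $h_w((t^2-4n)/m^2)\le4n/m^2$. There are $O(n)$ pairs $(t,m)$, hence $A_{\rm ell}\ll n^{5/2}\sigma_0(M)$. Moreover $A_{\rm hyp}\le n^{3/2}\sigma_0(M)M^{1/2}$ and $\sigma_1(n)\le n^2$. Therefore
$$
\Tr\left(T_n\,|\,S_2(\Gamma_0(M))\right)=\frac{\delta(n)\psi(M)}{12}+O\left(n^3\sigma_0(M)M^{1/2}\right).
$$

By Atkin--Lehner theory, the left side equals $\sum_{M'|M}\sigma_0(M/M')\sum_{f\in\Fcal(M')}a_n(f)$. The Dirichlet inverse $\gamma$ of $\sigma_0$ is multiplicative, with $\gamma(p)=-2$, $\gamma(p^2)=1$ and $\gamma(p^a)=0$ for $a\ge3$. Put $\psi^*=\gamma*\psi$. Since $|\gamma|\le\sigma_0$ and $\sigma_0(N)^3\ll N^{1/10}$, inversion gives
\begin{equation}\label{EqnNewTrace}
\sum_{f\in\Fcal(N)}a_n(f)=\frac{\delta(n)\psi^*(N)}{12}+O\left(n^3N^{3/5}\right).
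\end{equation}
The ratio $\psi^*(p^a)/\phi(p^a)$ equals $1$ for $a=1$, equals $1-1/(p^2-p)$ for $a=2$, and equals $1-1/p^2$ for $a\ge3$. Thus $\psi^*(N)\asymp\phi(N)$. Taking $n=1$ in \eqref{EqnNewTrace} we find $s(N)=\psi^*(N)/12+O(N^{3/5})$, so $s(N)\asymp\phi(N)\gg N^{14/15}$ for large $N$. Dividing \eqref{EqnNewTrace} by $s(N)$ finishes the proof.
\end{proof}

For $p\nmid N$ and $f\in\Fcal(N)$ put $t_p(f)=a_p(f)/(2\sqrt p)$. By the Weil bound this number lies in $[-1,1]$. The Plancherel measure at $p$ is the probability measure on $[-1,1]$ given by
\begin{equation}\label{EqnPlancherel}
d\mu_p=\frac{p+1}{p+2+p^{-1}-4t^2}\cdot\frac2\pi\sqrt{1-t^2}\,dt .
\end{equation}
Let $U_a$ be the Chebyshev polynomials, defined by $U_{-1}=0$, $U_0=1$ and $2tU_a=U_{a+1}+U_{a-1}$. The integral $\int U_a\,d\mu_p$ equals $p^{-a/2}$ for even $a$ and vanishes for odd $a$; see Section 2 of \cite{Serre}.

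Let $\Pcal$ be a finite set of primes not dividing $N$. We write $\bt=(t_p)_{p\in\Pcal}$ for a point of $[-1,1]^{\Pcal}$, and we put $\bt(f)=(t_p(f))_{p\in\Pcal}$ and $\mu=\prod_{p\in\Pcal}\mu_p$. For a continuous function $F$ on $[-1,1]^{\Pcal}$ define
$$
E(F)=\frac1{s(N)}\sum_{f\in\Fcal(N)}F(\bt(f))-\int F\,d\mu .
$$

\begin{lemma}\label{LemmaFourier}
Let $N$ be large and assume that all primes in $\Pcal$ are at most $(\log N)^2$. If the real numbers $z_p$ satisfy $\sum_{p\in\Pcal}|z_p|\le T/300$, then
$$
E\Big(\exp\Big(i\sum_{p\in\Pcal}z_pt_p\Big)\Big)\ll e^{-T/30}.
$$
\end{lemma}

\begin{proof}
For $n=\prod_{p\in\Pcal}p^{e_p}$ put $\Lambda_n(\bt)=\prod_{p\in\Pcal}U_{e_p}(t_p)$. The Hecke relations give $\Lambda_n(\bt(f))=a_n(f)/\sqrt n$, while $\int\Lambda_n\,d\mu=\delta(n)/\sqrt n$. Hence $E(\Lambda_n)\ll n^3N^{-1/3}$ by Lemma \ref{LemmaTrace}.

We have $t_p\Lambda_n=(\Lambda_{np}+\Lambda_{n/p})/2$, where the second term is omitted if $p\nmid n$. By induction, a monomial of degree $m$ in the variables $t_p$ is a linear combination of functions $\Lambda_n$ with $n\le(\log N)^{2m}$, and the coefficients are non-negative with sum at most $1$. If $m\le T/30$, the value of $E$ on such a monomial is therefore
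$$
\ll(\log N)^{6m}N^{-1/3}\le N^{-2/15}.
$$
Put $w=\sum_p z_pt_p$, $Z=T/300$ and $m_0=\lceil T/30\rceil$. Expanding $w^m$ into monomials we get $E(w^m)\ll Z^mN^{-2/15}$ for $m<m_0$. Since $w$ is real and $|w|\le Z\le m_0/10$ on $[-1,1]^{\Pcal}$, we also have
$$
\Big|e^{iw}-\sum_{m<m_0}\frac{(iw)^m}{m!}\Big|\le\frac{Z^{m_0}}{m_0!}\le\Big(\frac{e}{10}\Big)^{m_0}\le e^{-T/30}.
$$
Thus $E(e^{iw})\ll e^ZN^{-2/15}+e^{-T/30}\ll e^{-T/30}$.
\end{proof}

We now turn to the test functions. For real $x$ let
$$
B(x)=\frac2\pi\int_{-1}^1\cos(xt)\sqrt{1-t^2}\,dt.
$$
The first factor in \eqref{EqnPlancherel} is $1+O(1/p)$, so uniformly in $x$
\begin{equation}\label{EqnMuHat}
\int\cos(xt)\,d\mu_p=B(x)+O(1/p).
\end{equation}
One has $B(x)=2J_1(x)/x$ with $J_1$ the Bessel function, and the classical asymptotic formula for $J_1$ (Section 7.21 of \cite{Watson}) gives
\begin{equation}\label{EqnBessel}
B(x)=\sqrt{8/\pi}\,x^{-3/2}\left(\cos(x-3\pi/4)+O(1/x)\right)\quad\mbox{ for }x\ge1.
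\end{equation}
The next lemma allows us to avoid the zeros of $B$.

\begin{lemma}\label{LemmaBessel}
There are constants $k_0\ge1$ and $c_0>0$ such that for every $x\ge0$ there is an integer $1\le k\le k_0$ with $|B(kx)|\ge c_0(1+x)^{-3/2}$.
\end{lemma}

\begin{proof}
If $\cos(x-3\pi/4)=0$, then $|\cos(2x-3\pi/4)|=1/\sqrt2$. Hence the continuous periodic function $|\cos(x-3\pi/4)|+|\cos(2x-3\pi/4)|$ has a positive minimum. By \eqref{EqnBessel} there is an integer $k_1\ge1$ such that $\max\{|B(x)|,|B(2x)|\}\gg x^{-3/2}$ for all $x\ge k_1$. So for $x\ge1$ one of $k=k_1$ and $k=2k_1$ works. For $0\le x\le1$ we have $B(x)\ge\cos1$ and we take $k=1$.
\end{proof}

For a real quadratic field $K\subseteq\R$ we write $\Ocal_K$ for its ring of integers and $\alpha\mapsto\alpha'$ for its non-trivial automorphism. The following lemma is the main step. It rests on the duality between $\Ocal_K$ and the inverse different, which trades a high frequency at one real place for a low frequency at the other. The same duality underlies Meyer's theory of model sets \cite{Meyer}.

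\begin{lemma}\label{LemmaTest}
There are constants $c_1>0$ and $C_1\ge1$ with the following property. Let $L$ be large, let $1\le X\le L^{1/3}$, let $p\in(L,2L]$ be prime, and let $K$ be any real quadratic field. Then there is a function of the form $G_p(t)=\cos(xt)-\cos(yt)$ with $0\le x,y\le C_1L/X$ such that
\begin{equation}\label{EqnOdd}
G_p\left(\frac{\alpha'}{2\sqrt p}\right)=-G_p\left(\frac{\alpha}{2\sqrt p}\right)\quad\mbox{ for all }\alpha\in\Ocal_K
\end{equation}
and
\begin{equation}\label{EqnMean}
\int G_p\,d\mu_p\ge c_1X^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the discriminant of $K$ and put $V=\lceil\sqrt L/X\rceil$, so that $\sqrt L/X\le V\le2\sqrt L/X$. By Dirichlet's approximation theorem there are integers $u,v$ with $1\le u\le V$ and $|u\sqrt\Delta-v|\le1/V$. Define
$$
\xi=u+\frac{v}{\sqrt\Delta}\in K.
$$
Then $|\xi'|\le1/V$, and from $\xi=2u-\xi'$ we get $1\le\xi\le3V$. Every $\alpha\in\Ocal_K$ has the form $(a+b\sqrt\Delta)/2$ with $a,b\in\Z$, and then
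\begin{equation}\label{EqnDuality}
\xi\alpha+\xi'\alpha'=ua+vb\in\Z,\qquad \xi\alpha'+\xi'\alpha=ua-vb\in\Z .
\end{equation}

Put $x_0=4\pi\sqrt p\,|\xi'|$ and $y_0=4\pi\sqrt p\,\xi$. Since $4\pi\sqrt2<18$, we have
$$
0\le x_0\le18X\le 18L/X,\qquad \sqrt L\le y_0\le108L/X.
$$
Let $k$ be given by Lemma \ref{LemmaBessel} applied to $x_0$, and let $G(t)=\cos(kx_0t)-\cos(ky_0t)$. Both frequencies are at most $C_1L/X$ with $C_1=108k_0$. For $\alpha\in\Ocal_K$ we have
$$
G\left(\frac{\alpha}{2\sqrt p}\right)=\cos(2\pi k\xi'\alpha)-\cos(2\pi k\xi\alpha).
$$
By \eqref{EqnDuality}, replacing $\alpha$ by $\alpha'$ interchanges the values of the two cosines. Hence $G$ and $-G$ both satisfy \eqref{EqnOdd}.

Finally, \eqref{EqnMuHat}, \eqref{EqnBessel} and $ky_0\ge\sqrt L$ give
$$
\int G\,d\mu_p=B(kx_0)-B(ky_0)+O(1/L)=B(kx_0)+O\left(L^{-3/4}\right).
$$
Here $|B(kx_0)|\ge c_0(19X)^{-3/2}$ and $X^{-3/2}\ge L^{-1/2}$. So for $L$ larger than an absolute constant, one of $G$ and $-G$ satisfies \eqref{EqnMean} with $c_1=19^{-3/2}c_0/2$. We take that one as $G_p$.
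\end{proof}

We can now prove Theorem \ref{ThmMain}. Let $\Pcal$ be the set of primes in $(L,2L]$ not dividing $N$, so that $P=\#\Pcal\le L$. Define
$$
X=\left(\frac{PL}{T}\right)^{1/4},\qquad R=\left(\frac{PT^3}{L^3}\right)^{1/4},\qquad c_2=\min\left\{\frac1{600C_1},\frac{c_1^2}{22e}\right\},\qquad j=\lfloor c_2R\rfloor ,
$$
and note that
\begin{equation}\label{EqnR}
R=\frac{TX}{L}=\frac{P}{X^3},\qquad R^4\le\frac{T^3}{L^2}.
\end{equation}
If $R$ is bounded, the theorem follows from $s(N)\ll\phi(N)$. So we may assume that $R$ is large. Then $j\ge1$, and $N$ is large by \eqref{EqnR}. The hypothesis $PL\ge T$ gives $X\ge1$ and $L\ge T^{1/2}$, so $L$ is large too. From $R\ge1$ and \eqref{EqnR} we get $X^3\le P\le L$ and $2L\le2T^{3/2}\le(\log N)^2$. Thus Lemmas \ref{LemmaFourier} and \ref{LemmaTest} apply.

Fix a real quadratic field $K$ and let
$$
\Scal_K=\{f\in\Fcal(N): a_p(f)\in K\mbox{ for all }p\in\Pcal\}.
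$$
For each $p\in\Pcal$ let $G_p$ be the function given by Lemma \ref{LemmaTest}, and put
$$
H(\bt)=\sum_{p\in\Pcal}G_p(t_p),\qquad h=\int H\,d\mu\ge c_1PX^{-3/2}.
$$
Choose $\tau\in{\rm Gal}(\overline{\Q}/\Q)$ acting non-trivially on $K$. The map $f\mapsto f^\tau$ permutes $\Fcal(N)$ and preserves $\Scal_K$. For $f\in\Scal_K$ and $p\in\Pcal$ we have $a_p(f)\in\Ocal_K$ and $a_p(f^\tau)=a_p(f)'$, so \eqref{EqnOdd} gives $H(\bt(f^\tau))=-H(\bt(f))$. Therefore at least half of the forms in $\Scal_K$ satisfy $H(\bt(f))\le0$, and for each of them $|H(\bt(f))-h|\ge h$. It follows that
\begin{equation}\label{EqnMarkov}
\frac{\#\Scal_K}{s(N)}\le\frac{2}{h^{2j}}\left(\int(H-h)^{2j}d\mu+E\left((H-h)^{2j}\right)\right).
\end{equation}

Let us bound the integral. With respect to $\mu$, the functions $G_p(t_p)$ are independent random variables with values in $[-2,2]$. Hoeffding's lemma \cite{Hoeffding} states that a random variable $W$ of mean zero with values in an interval of length $l$ satisfies $\mathbb{E}\,e^{\lambda W}\le e^{\lambda^2l^2/8}$ for all real $\lambda$. Hence $\int\cosh(\lambda(H-h))\,d\mu\le e^{2\lambda^2P}$. Using $x^{2j}\le(2j)!\cosh x$ and choosing $\lambda^2=j/(2P)$, we obtain
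$$
\int(H-h)^{2j}d\mu\le(2j)^{2j}\left(\frac{2P}{j}\right)^je^j\le(22jP)^j.
$$

Next we bound the second term in \eqref{EqnMarkov}. The function $H-h$ is a linear combination of functions $e^{izt_p}$ with $p\in\Pcal$ and $|z|\le C_1L/X$, and the absolute values of the coefficients add up to at most $4P$. So $(H-h)^{2j}$ is a linear combination of functions $\exp(i\sum_pz_pt_p)$, the absolute values of the coefficients add up to at most $(4P)^{2j}$, and in each term
$$
\sum_{p\in\Pcal}|z_p|\le\frac{2jC_1L}{X}\le\frac{2c_2C_1RL}{X}=2c_2C_1T\le\frac{T}{300}.
$$
Also $j\le R=TX/L\le TL^{-2/3}$, so that $2j\log(4P)\le T/30$ because $P\le L$ and $L$ is large. Lemma \ref{LemmaFourier} now gives
$$
E\left((H-h)^{2j}\right)\ll(4P)^{2j}e^{-T/30}\le1.
$$
Inserting both estimates in \eqref{EqnMarkov} and using \eqref{EqnR}, we get
\begin{equation}\label{EqnOneField}
\frac{\#\Scal_K}{s(N)}\ll\left(\frac{22jP}{h^2}\right)^j\le\left(\frac{22jX^3}{c_1^2P}\right)^j=\left(\frac{22j}{c_1^2R}\right)^j\le e^{-j}\ll e^{-c_2R},
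\end{equation}
and the implicit constants do not depend on $K$.

It remains to sum over the fields. Let $f$ be one of the forms counted in the theorem. If $a_p(f)\in\Q$ for all $p\in\Pcal$, then $f\in\Scal_{\Q(\sqrt5)}$. Otherwise $f\in\Scal_K$ for a real quadratic field $K$ generated by $\alpha=a_p(f)$ for some $p\in\Pcal$. Both $\alpha$ and $\alpha'$ satisfy the Weil bound, so the discriminant of $K$ is at most $(\alpha-\alpha')^2\le16p\le32L$. Hence at most $32L$ fields are needed. Adding \eqref{EqnOneField} over them and using $s(N)\ll\phi(N)$, we obtain Theorem \ref{ThmMain} with $c=c_2$. \qed

\section{Proof of the corollaries}

In each case we may assume that $N$ is large. We keep the notation $R=(PT^3/L^3)^{1/4}$.

For Corollary \ref{Coro1} take $L=2\log N$. By the prime number theorem $\sum_{L<p\le2L}\log p\ge3L/4$, and the primes dividing $N$ contribute at most $\log N=L/2$ to this sum. Hence $P\ge L/(4\log(2L))\gg T$. In particular $PL\ge T$, and
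$$
R\gg\frac{T}{L^{3/4}}\gg\frac{(\log N)^{1/4}}{\log\log N}.
$$
Since $\log L=o(R)$, the factor $L$ in Theorem \ref{ThmMain} is absorbed by decreasing $c$. Only primes $p\le2L=4\log N$ were used, so we obtain the last assertion of the corollary, and it implies the bound for $s_2(N)$.

For Corollary \ref{Coro2} take $L=2(\log N)^{1/2}$. The interval $(L,2L]$ contains $(4+o(1))(\log N)^{1/2}/\log\log N$ primes, so the hypothesis on $N$ gives $P\ge L/\log\log N$. Then $PL\ge4T$ and
$$
R^4\ge\frac{T^3}{L^2\log\log N}=\frac{(\log N)^2}{4(\log\log N)^4}.
$$
The result follows from Theorem \ref{ThmMain}, the factor $L$ being absorbed as before.

For Corollary \ref{Coro3}, the Jacquet--Langlands correspondence and Faltings's isogeny theorem \cite{Faltings} show that the Jacobian of $X_0^D(M)$ is isogenous over $\Q$ to
$$
\prod_{m|M}\left(J_0(Dm)^{\rm new}\right)^{\sigma_0(M/m)}.
$$
The simple factors of $J_0(Dm)^{\rm new}$ correspond to the Galois orbits in $\Fcal(Dm)$, and the dimension of each factor is the size of its orbit \cite{Ribet}. Thus $g=\sum_{m|M}\sigma_0(M/m)s(Dm)$, and the dimension to be bounded is $\sum_{m|M}\sigma_0(M/m)s_2(Dm)$. We split this sum at $Dm=N^{1/2}$, as in the proof of Lemma 2.1 of \cite{Pasten}. The terms with $Dm<N^{1/2}$ contribute $\ll\sigma_0(M)^2N^{1/2}\ll N^{2/3}$. This is acceptable because $g\ge s(N)\gg\phi(N)$. For $N^{1/2}\le Dm\le N$, Corollary \ref{Coro1} and Lemma \ref{LemmaTrace} give
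$$
s_2(Dm)\ll s(Dm)\exp\left(-\frac{c(\log N)^{1/4}}{2\log\log N}\right).
$$
Multiplying by $\sigma_0(M/m)$ and summing over these $m$ proves Corollary \ref{Coro3}.

\section{Acknowledgments}

This paper was written by Claude, an AI model made by Anthropic.

\begin{thebibliography}{99}

\bibitem{BPR} S. Bettin, C. Perret-Gentil, M. Radziwi{\l}{\l}, \emph{A note on the dimension of the largest simple Hecke submodule}. Int. Math. Res. Not. IMRN (2021); arXiv:1810.02006.

\bibitem{Binder} J. Binder, \emph{Fields of rationality of cusp forms}. Israel J. Math. 222 (2017); arXiv:1502.00976.

\bibitem{BrumerSilverman} A. Brumer, J. Silverman, \emph{The number of elliptic curves over $\Q$ with conductor $N$}. Manuscripta Math. 91 (1996), 95--102.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}. Invent. Math. 73 (1983), 349--366.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}. J. Amer. Statist. Assoc. 58 (1963), 13--30.

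\bibitem{Huxley} M. N. Huxley, \emph{A note on polynomial congruences}. Recent progress in analytic number theory, Vol. 1, Academic Press (1981), 193--196.

\bibitem{Meyer} Y. Meyer, \emph{Algebraic numbers and harmonic analysis}. North-Holland (1972).

\bibitem{MurtySinha} M. R. Murty, K. Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}. J. Number Theory 129 (2009), 681--714.

\bibitem{Pasten} H. Pasten, \emph{Improved bounds for Szpiro's conjecture}. Preprint, arXiv (September 2026).

\bibitem{Ribet} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}. Math. Ann. 253 (1980), 43--62.

\bibitem{Royer} E. Royer, \emph{Facteurs $\Q$-simples de $J_0(N)$ de grande dimension et de grand rang}. Bull. Soc. Math. France 128 (2000), 219--248.

\bibitem{SarnakZubrilina} P. Sarnak, N. Zubrilina, \emph{Convergence to the Plancherel measure of Hecke eigenvalues}. Acta Arith. 214 (2024); arXiv:2201.03523.

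\bibitem{SchoofVlugt} R. Schoof, M. van der Vlugt, \emph{Hecke operators and the weight distributions of certain codes}. J. Combin. Theory Ser. A 57 (1991), 163--186.

\bibitem{Serre} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}. J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem{Watson} G. N. Watson, \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press (1944).

\end{thebibliography}

\end{document}
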